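\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\Hardy}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\title[Christoffel functions and deep zeros]{Christoffel functions of measures with a deep zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubkin recently determined, on the logarithmic scale, the rate of decay of the Christoffel functions of the weight $e^{-h(|x-x_0|)}$ on the real line, where $h$ is decreasing, is not integrable at the origin, and satisfies one of two regularity conditions. We give a short proof that uses only basic facts about Hardy spaces and needs neither condition. It also yields the general upper bound and the lower bound for subordinated weights from the same paper.
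\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a non-zero positive Borel measure on $\R$ with $\int_\R (1+x^2)^{-1}\,d\sigma<\infty$, and let $\sigma'$ be the density of its absolutely continuous part. The Paley--Wiener space $\PW_{[0,r]}$ consists of the entire functions $f(w)=\int_0^r e^{iw\xi}k(\xi)\,d\xi$ with $k\in L^2([0,r])$. We study the Christoffel function
\begin{gather*}
    m_r(z)=\inf\left\{\|f\|_{L^2(\R,\sigma)}\colon f\in\PW_{[0,r]},\ f(z)=1\right\}
\end{gather*}
at points $z$ of the upper half-plane $\Cm_+$. It is classical, see Section 8 in \cite{Denisov}, that $m_r(z)\to0$ as $r\to\infty$ whenever
\begin{gather}
    \label{eq: divergence}
    \int_\R\frac{\log\sigma'(x)}{1+x^2}\,dx=-\infty.
\end{gather}

The rate of this convergence was studied by Gubkin \cite{Gubkin}, following the work of Borichev, Kononova and Sodin \cite{BKS} on the unit circle; see also \cite{Kononova} for a related problem. The central result, Theorem 4.1 in \cite{Gubkin}, concerns $d\sigma=e^{-h(|x-x_0|)}\,dx$, where $h$ is positive, continuous and decreasing, and \eqref{eq: divergence} holds. It says that for fixed $z$ with $\Im z\ge1$ and large $r$,
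\begin{gather}
    \label{eq: main}
    |\log m_r(z)|\simeq\int_\R\min\bigl(h(|x-x_0|),B\bigr)\frac{\Im z}{|x-z|^2}\,dx,\qquad rh^{-1}(B)=B,
\end{gather}
provided that $h$ has one of the following properties:
\begin{enumerate}
    \item[$(i)$] $\theta^2h(\theta)$ is non-decreasing and $|\log\theta|=O(h(\theta))$ as $\theta\to0$;
    \item[$(ii)$] $\limsup_{a\to\infty}h^{-1}(a)/h^{-1}(2a)<2$.
\end{enumerate}
The upper bound in \eqref{eq: main} is deduced there from Nazarov's form \cite{Nazarov} of the Amrein--Berthier theorem. The lower bound takes two constructions. Under $(i)$, an outer function is shifted and its Fourier integral is truncated, which calls for pointwise bounds on Poisson convolutions and for several estimates of the remainder. Under $(ii)$, a Chebyshev-type function is built from a conformal map onto a comb domain. The proof on the circle in \cite{BKS} has the same two cases.
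\medskip

In Theorem \ref{thm: deep zero} below we prove \eqref{eq: main} without $(i)$ or $(ii)$ and without these tools. For the upper bound we apply one weighted Jensen inequality twice, first on a horizontal line and then at $z$. For the lower bound we write down a positive minorant of $1/\sigma'$ of the form $q=(1+u)^N$, where $u$ has bounded spectrum. The outer function with modulus $\sqrt q$ then has bounded spectrum as well, so nothing has to be truncated. Neither argument relies on the shape of the weight, and we recover the general Theorems 2.1 and 3.4 of \cite{Gubkin} along the way. The estimate for comb domains, Theorem 3.1 in \cite{Gubkin}, is neither used nor reproved.

Several ingredients are borrowed. Cutting the logarithm of the weight at the level $B$ and applying Jensen's inequality is the idea of \cite{BKS}. The passage to a horizontal line comes from the harmonic measure proof of the Logvinenko--Sereda theorem, see the book \cite{HJ} by Havin and J\"oricke. Lemma \ref{lemma: factorization} rests on an easy case of the Fej\'er--Riesz--Akhiezer factorization, see Section 7.5 in \cite{Boas}; we include the proof. Band-limited kernels that are non-positive outside an interval are familiar from Ingham's inequalities \cite{Ingham} and Selberg's minorants.
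\medskip

\paragraph*{\textbf{Notation.}}
We write $X\lesssim Y$ if $X\le CY$ for a constant $C>0$, and $X\simeq Y$ if $X\lesssim Y\lesssim X$. The Lebesgue measure is denoted by $\mu$, and
\begin{gather*}
    u_B=\min(u,B),\qquad P_z(x)=\frac{\Im z}{\pi|x-z|^2},\qquad P[u](z)=\int_\R u(x)P_z(x)\,dx.
\end{gather*}
Our general bounds are stated for $-\log m_r^2(z)$, with each term carrying its own constant. They contain additive constants, which are suppressed in \cite{Gubkin}. Under \eqref{eq: divergence} these are negligible for large $r$, since then $-\log m_r^2(z)=2|\log m_r(z)|\to\infty$.

The spectrum of a function is the support of its distributional Fourier transform. We use three textbook facts about the Hardy spaces $\Hardy^2$ and $\Hardy^\infty$ in $\Cm_+$, see Chapter II in \cite{Garnett}.
\begin{itemize}
    \item The boundary values of $\Hardy^2$ are the functions in $L^2(\R)$ with spectrum in $[0,\infty)$.
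    \item Every non-zero $g\in\Hardy^2$ satisfies $\log|g|\le P[\log|g|]$ in $\Cm_+$.
    \item For bounded real $u$ there is an outer function $G$ with $\log|G|=P[u]$ in $\Cm_+$. It satisfies $G,1/G\in\Hardy^\infty$ and $|G|=e^u$ a.\,e.\ on $\R$.
\end{itemize}

As in Section 3.1 of \cite{Gubkin}, decay at infinity is supplied by a fixed factor. We take $s(w)=(e^{iw}-1)/w\in\PW_{[0,1]}$. Since $|s(x)|\le1$ and $|xs(x)|\le2$ on $\R$, and $|e^{iz}|\le 1/e$ for $\Im z\ge1$, we have
\begin{gather}
    \label{eq: s}
    |s(x)|^2\le\frac5{1+x^2},\qquad |s(z)|^2\ge\frac1{4|z|^2},\qquad x\in\R,\quad\Im z\ge1.
\end{gather}
We also need the inequality
\begin{gather}
    \label{eq: shift}
    |P_z(x+\tau)-P_z(x)|\le(|\tau|+\tau^2)P_z(x),\qquad x,\tau\in\R,\quad\Im z\ge1.
\end{gather}
To check it, put $\zeta=x+\tau-z$. Then $P_z(x+\tau)/P_z(x)=1+(\tau^2-2\tau\Re\zeta)/|\zeta|^2$ and $|\zeta|^2\ge\max(1,2|\Re\zeta|)$.

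\section{Upper bounds}

\begin{thm}\label{thm: upper}
Let $H\colon\R\to[0,\infty]$ be measurable and let $d\sigma\ge e^{-H}(1+x^2)^{-1}\,dx$. If the numbers $r,B\ge1$ satisfy $\mu(\{H>B\})\le B/r$, then
\begin{gather*}
    -\log m_r^2(z)\le9P[H_B](z)+\log(20|z|^2),\qquad\Im z\ge1.
\end{gather*}
\end{thm}

\begin{proof}
Take $f\in\PW_{[0,r]}$ with $f(z)=1$ and put $g=fs\in\PW_{[0,2r]}$. Define
\begin{gather*}
    E=\{H>B\},\qquad V=H_B+8B\,\mathbf 1_E,\qquad J=\int_\R|g|^2e^{-V}\,dx<\infty.
\end{gather*}
Thus $V=H$ outside $E$, $V=9B$ on $E$, and $V\le9H_B$ everywhere. In $\Cm_+$ we have $\log|g|^2\le P[V]+P[\log(|g|^2e^{-V})]$, so Jensen's inequality gives
\begin{gather}
    \label{eq: Jensen}
    |g(w)|^2\le e^{P[V](w)}\,P\bigl[|g|^2e^{-V}\bigr](w),\qquad w\in\Cm_+.
\end{gather}

First let $\Im w=\delta$, where $\delta=B/r$. Since $P_w\le1/(\pi\delta)$ and $\mu(E)\le\delta$, we have $P[V](w)\le B+8B/\pi\le4B$. Applying the Plancherel theorem and then integrating \eqref{eq: Jensen} along this line, we get
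\begin{gather*}
    \int_\R|g(x)|^2\,dx\le e^{4r\delta}\int_\R|g(x+i\delta)|^2\,dx\le e^{8B}J.
\end{gather*}
Hence the set $E$ contributes at most $e^{-9B}e^{8B}J\le J/2$ to the integral $J$. By \eqref{eq: s},
\begin{gather*}
    J\le2\int_{\R\setminus E}|fs|^2e^{-H}\,dx\le10\|f\|^2_{L^2(\R,\sigma)}.
\end{gather*}

Now let $w=z$. Since $P_z\le1/\pi<1/2$, inequalities \eqref{eq: s} and \eqref{eq: Jensen} yield
\begin{gather*}
    \frac1{4|z|^2}\le|g(z)|^2\le e^{9P[H_B](z)}\,\frac J2\le5e^{9P[H_B](z)}\|f\|^2_{L^2(\R,\sigma)}.
\end{gather*}
It remains to take the infimum over $f$.
\end{proof}

Theorem 2.1 in \cite{Gubkin} is the case $\mu(\{H>B\})=B/r$. Here $B\ge1$ for large $r$, because \eqref{eq: divergence} forces $\mu(\{H>1\})>0$. The sign of $H$ is not specified there. If $H=H^+-H^-$ takes negative values, we apply Theorem \ref{thm: upper} to $H^+$ and note that $(H^+)_B=H_B+H^-$. The new term is $O(1+\log|z|)$, since Jensen's inequality for the function $e^{H^-}/(1+x^2)$ gives
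\begin{gather*}
    P[H^-](z)\le2\log|z+i|+\log\Bigl(1+\int_\R P_z\,d\sigma\Bigr)\le4\log|z|+C_\sigma.
\end{gather*}

\section{Lower bounds}

\subsection{Factorization of weights with bounded spectrum}

\begin{lemma}\label{lemma: factorization}
Let $r\ge2$ and let $q$ be a continuous function on $\R$ with spectrum in $[-r/2,r/2]$ such that $0<\inf q\le\sup q<\infty$. Then
\begin{gather*}
    m_r^2(z)\le20|z|^2e^{-P[\log q](z)}\int_\R\frac{q(x)\,d\sigma(x)}{1+x^2},\qquad\Im z\ge1.
\end{gather*}
\end{lemma}

\begin{proof}
Let $G$ be the outer function with $|G|^2=q$ a.\,e.\ on $\R$ and put $f=Gs\in\Hardy^2$. Almost everywhere on $\R$ we have
\begin{gather*}
    e^{irx}\,\overline{f}=\frac1G\cdot e^{irx}q\,\overline{s}.
\end{gather*}
The function $q\overline s\in L^2(\R)$ has spectrum in $[-r/2-1,r/2]\subset[-r,\infty)$, and $1/G\in\Hardy^\infty$. Hence the right-hand side is in $\Hardy^2$, which means that the spectrum of $f$ lies in $(-\infty,r]$. Thus $f\in\PW_{[0,r]}$. By continuity, $|f|^2=q|s|^2$ holds at every point of $\R$. Also $|f(z)|^2=e^{P[\log q](z)}|s(z)|^2$. We test $m_r(z)$ with $f/f(z)$ and use \eqref{eq: s}.
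\end{proof}

\subsection{Minorants with bounded spectrum}

\begin{thm}\label{thm: lower}
There is an absolute constant $c>0$ with the following property. Let $H\colon\R\to[0,\infty]$ be a Borel function such that
\begin{gather}
    \label{eq: I}
    I=\int_\R\frac{e^{H(x)}\,d\sigma(x)}{1+x^2}<\infty.
\end{gather}
Let $0<\delta\le c$ and $r\delta\ge1/c$, and let $W\colon\R\to[0,r\delta]$ be a measurable function satisfying
\begin{gather}
    \label{eq: W}
    W(t)\le H(x)\qquad\text{whenever }|t-x|\le\delta.
\end{gather}
Then
\begin{gather*}
    -\log m_r^2(z)\ge cP[W](z)-\log(20I|z|^2),\qquad\Im z\ge1.
\end{gather*}
\end{thm}

\begin{proof}
Fix a non-zero Schwartz function $\psi\ge0$ with compact spectrum, for instance the squared modulus of the Fourier transform of a smooth bump. Dilate and normalize it so that $\int\psi=1$ and $\int t^2\psi=1/2$. The kernel $K(t)=(1-t^2)\psi(t)$ has spectrum in $[-a,a]$ for an absolute constant $a\ge1$, and
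\begin{gather}
    \label{eq: K}
    K\le\psi\,\mathbf 1_{[-1,1]},\qquad\int_\R K\,dt=\frac12,\qquad\int_\R|K|\,dt\le2.
\end{gather}
Define
\begin{gather*}
    u(x)=\frac1{16r\delta}\int_\R W(x+\delta t)K(t)\,dt,\qquad N=\Bigl\lfloor\frac{r\delta}{2a}\Bigr\rfloor,\qquad q=(1+u)^N.
\end{gather*}
We take $c\le1/(512a)$, so that $r\ge2$ and $N\ge r\delta/(4a)$. The function $u$ is continuous, $|u|\le1/8$, and its spectrum lies in $[-a/\delta,a/\delta]$. Since $Na/\delta\le r/2$, Lemma \ref{lemma: factorization} applies to $q$. It therefore suffices to show that
\begin{gather*}
    q\le e^H\qquad\text{and}\qquad P[\log q](z)\ge cP[W](z).
\end{gather*}

By \eqref{eq: W} and \eqref{eq: K} we have $u\le H/(16r\delta)$, hence $q\le e^{Nu}\le e^H$.

For the second inequality put $L=K-|K|/8$, so that $\int L\ge1/4$. Since $|u|\le1/8$ and $W\ge0$,
\begin{gather}
    \label{eq: log}
    \log(1+u(x))\ge u(x)-u(x)^2\ge u(x)-\frac{|u(x)|}8\ge\frac1{16r\delta}\int_\R W(x+\delta t)L(t)\,dt.
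\end{gather}
If the absolute constant $c$ is small enough, then \eqref{eq: shift} and $\delta\le c$ give, for all $y\in\R$,
\begin{gather*}
    \int_\R P_z(y-\delta t)L(t)\,dt\ge P_z(y)\Bigl(\frac14-\delta\int_\R(|t|+t^2)|L(t)|\,dt\Bigr)\ge\frac{P_z(y)}8.
\end{gather*}
Integrating \eqref{eq: log} against $P_z(x)\,dx$ and substituting $y=x+\delta t$, we obtain
\begin{gather*}
    P[\log q](z)\ge\frac N{128r\delta}P[W](z)\ge\frac{P[W](z)}{512a}\ge cP[W](z).\qedhere
\end{gather*}
\end{proof}

\subsection{Subordinated functions}
The next statement is not needed for \eqref{eq: main}. We include it to recover the lower bound for subordinated weights from \cite{Gubkin}.

\begin{corol}\label{cor: subordinated}
Let $\phi$ be a positive, continuous, unbounded, decreasing function on $(0,\infty)$ with $\phi(x)\le D\phi(2x)$ for all $x>0$, and set $\phi(0)=\infty$. Suppose that \eqref{eq: I} holds for $H=\phi\circ d$, where $d\colon\R\to[0,\infty)$ is $1$-Lipschitz. Then for $r\ge r_0(\phi)$ and $B$ defined by $r\phi^{-1}(B)=B$ we have
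\begin{gather*}
    -\log m_r^2(z)\ge\frac cDP[H_B](z)-\log(20I|z|^2),\qquad\Im z\ge1.
\end{gather*}
\end{corol}

\begin{proof}
Put $\delta=\phi^{-1}(B)$. As $r\to\infty$, we have $\delta\to0$ and $r\delta=B\to\infty$. If $|t-x|\le\delta$, then $d(x)\le2\max(d(t),\delta)$, so $H(x)\ge H_B(t)/D$. Apply Theorem \ref{thm: lower} with $W=H_B/D$.
\end{proof}

Theorem 3.4 in \cite{Gubkin} assumes one of two conditions, called (Reg1) and (Reg2). Under the first one $x\phi(x)$ is non-decreasing, so the corollary applies with $D=2$, and the level $B$ is the same as ours. The second one consists of the doubling inequality and $\phi(x)\gtrsim1/x$, and the level used there is $\sqrt r$. In this case $B^2=r\delta\phi(\delta)\gtrsim r$, so $H_B\gtrsim H_{\sqrt r}$. Thus Corollary \ref{cor: subordinated} covers both cases. The further assumptions of that theorem, namely $\sigma'\in L^1(\R)+L^\infty(\R)$, finiteness of the singular part of $\sigma$, and $r\gtrsim\log|z|$, are not required.

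\section{Measures with a single deep zero}

\begin{thm}\label{thm: deep zero}
Suppose that $h\colon(0,\infty)\to(0,\infty)$ is continuous and decreasing, and that $\int_0^\infty h(x)(1+x^2)^{-1}\,dx=\infty$. Let $x_0\in\R$, $H(x)=h(|x-x_0|)$ and $d\sigma=e^{-H}\,dx$. Define $B=B(r)$ by $rh^{-1}(B)=B$. If $z$ with $\Im z\ge1$ is fixed and $r$ is large enough, then
\begin{gather*}
    |\log m_r(z)|\simeq\int_\R H_B(x)P_z(x)\,dx,
\end{gather*}
and the implied constants are absolute.
\end{thm}

\begin{proof}
After a translation we may assume that $x_0=0$. We set $H(0)=\infty$. The ratio $h(\delta)/\delta$ decreases strictly from $\infty$ to $0$, so there is exactly one $\delta>0$ with $h(\delta)=r\delta$, and this common value is $B$. As $r\to\infty$ we have $\delta\to0$ and $B\to\infty$. By monotone convergence, $X=P[H_B](z)\to\infty$ as well.

The set $\{H>2B\}$ lies in $(-\delta,\delta)$, so its measure is at most $2B/r$. Theorem \ref{thm: upper} at the level $2B$ and the inequality $H_{2B}\le2H_B$ give
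\begin{gather}
    \label{eq: final upper}
    -\log m_r^2(z)\le18X+\log(20|z|^2).
\end{gather}

If $|t-x|\le\delta/2$, then $|x|\le\max(2|t|,\delta)$, and hence $H(x)\ge H_B(2t)$. So Theorem \ref{thm: lower} applies with $\delta/2$ in place of $\delta$, with $W(t)=H_B(2t)/2$ and $I=\pi$. By \eqref{eq: shift} we have $P_z(x)\le2P_z(x/2)$ for $|x|\le1$, whence
\begin{gather*}
    P[W](z)=\frac14\int_\R H_B(x)P_z(x/2)\,dx\ge\frac18\int_{-1}^1H_B(x)P_z(x)\,dx\ge\frac{X-h(1)}8.
\end{gather*}
Therefore
\begin{gather}
    \label{eq: final lower}
    -\log m_r^2(z)\ge\frac c8\bigl(X-h(1)\bigr)-\log(20\pi|z|^2).
\end{gather}
Since $X\to\infty$, inequalities \eqref{eq: final upper} and \eqref{eq: final lower} show that $cX/20\le|\log m_r(z)|\le10X$ for all large $r$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Boas}
R.~P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

\bibitem{BKS}
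A.~Borichev, A.~Kononova, and M.~Sodin, \emph{Notes on the Szeg\H{o} minimum problem. I. Measures with deep zeroes}, Israel J. Math. \textbf{240} (2020); arXiv:1902.00874.

\bibitem{Denisov}
S.~A. Denisov, \emph{Continuous analogs of polynomials orthogonal on the unit circle and Krein systems}, Int. Math. Res. Surv. (2006), Art. ID 54517.

\bibitem{Garnett}
J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{Gubkin}
P.~Gubkin, \emph{Christoffel functions of measures on the real line with divergent logarithmic integral}, arXiv:2608.14834, 2026.

\bibitem{HJ}
V.~Havin and B.~J\"oricke, \emph{The Uncertainty Principle in Harmonic Analysis}, Springer, Berlin, 1994.

\bibitem{Ingham}
A.~E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. \textbf{41} (1936), 367--379.

\bibitem{Kononova}
A.~Kononova, \emph{Convergence rate for weighted polynomial approximation on the real line}, arXiv:2012.03858, 2020.

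\bibitem{Nazarov}
F.~L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, Algebra i Analiz \textbf{5} (1993), no.~4, 3--66.

\end{thebibliography}

\end{document}
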